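# Self-energy of semi-relativistic Pauli-Fierz models at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional integration is used to determine the ground state energy $E$ of
$$H=\sum_{j=1}^N|p_j-\sqrt\alpha A(x_j)|+H_{\rm rad}.$$
Here $A$ is the quantized radiation field with ultraviolet cutoff $\Lambda$, and the particles are fermions with $q\le N$ spin states; $q=N$ covers bosons. For large $\alpha$, Lieb and Loss obtained $cN\Lambda\le E\le C\sqrt\alpha N\Lambda$ and left the power of $\alpha$ open. We prove that $E$ is bounded above and below by universal multiples of
$$N\Lambda\min\{\alpha^{1/2},\ (\alpha/N)^{1/3}+(\alpha/q)^{1/6}\}$$
for all $N,q,\alpha$. The exact leading coefficient is found at strong coupling, $N^2\ll q\alpha$, and at weak coupling, $q\alpha^2\ll1$. It follows that otherwise free fermions bind at strong coupling.

## 1 Introduction

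### 1.1 Preliminary

A charge coupled to the quantized radiation field has positive ground state energy even without external forces. This self-energy diverges with the ultraviolet cutoff, and perturbation theory does not predict its size correctly. We study it for the semi-relativistic Pauli-Fierz (SRPF) Hamiltonian $H$ displayed in the abstract.

The particles are fermions with $q$ spin states, and $H$ does not act on the spin. One may assume $q\le N$. The particle mass is zero, and Section 7.1 explains how to restore it. By scaling, $E=\inf\sigma(H)$ equals $\Lambda$ times a function of $N,q,\alpha$.

Lieb and Loss [6, Theorems 1.5 and 1.6] asked how this function depends on $\alpha$. For fixed $q$ they obtained
$$c\sqrt\alpha\le \frac E{N\Lambda}\le C\sqrt\alpha\quad(\alpha\text{ small}),\qquad c\le \frac E{N\Lambda}\le C\sqrt\alpha\quad(\alpha\text{ large}).\tag{1.1}$$
The power of $\alpha$ at large coupling thus remained open, even for $N=1$. They also asked whether the field binds free fermions, that is, whether the $N$-particle energy can be less than $N$ times the one-particle energy. We determine the power, and show that binding occurs in the SRPF model.

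### 1.2 Functional integrations and the electric field

Our method comes from Hiroshima [4], who used it to study self-adjointness, bound states and Gibbs measures. Put $g=\sqrt\alpha$ and $D=|p-gA(x)|$. The semigroup $e^{-tD^2/2}$ is an average over Brownian paths of the unitary operators $e^{-igA(K_t)}$, where $K_t$ is the current carried by the path. Replacing $t$ by a subordinator gives the semigroup of $D$. In [4, Section 6] the phase $e^{-igA(K_t)}$ is made positivity preserving by a rotation of Fock space.

This rotation exchanges the vector potential with the electric field $\Pi$, and the phase becomes the translation $\Pi\mapsto\Pi+gK_t$. A state of small kinetic energy is almost invariant under such translations. Its electric field must therefore be spread out, which costs field energy. We make this quantitative one path at a time, so that no commutator with the nonlocal operator $D$ is needed.

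### 1.3 Main results

The letters $c,C$ denote positive universal constants, and $X\asymp Y$ means $cY\le X\le CY$. We prove the following.

- **(a)** The order of $E$ for all parameters (Theorem 4.1).
- **(b)** The strong coupling asymptotics, and binding (Theorem 5.1, Corollary 5.4).
- **(c)** The weak coupling asymptotics, uniformly in $N$ (Theorem 6.1).
- **(d)** The strong coupling order for one particle with spin-field interaction (Theorem 7.1).

For the non-relativistic kinetic energy, Lieb and Loss left a gap in the power of $\Lambda$. Bach and Hach [1] closed it for product states, and Futakuchi [3] closed it for the true ground state energy. Those results do not give lower bounds for the square root considered here. For the SRPF model with spin, Könenberg and Matte [5, Theorem 2.11] proved that the coefficient of $\Lambda$ is positive. We know of no earlier improvement of the powers in (1.1).

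**(a)** For all $1\le q\le N$ and $\alpha>0$,
$$E\asymp N\Lambda\min\{\alpha^{1/2},\ (\alpha/N)^{1/3}+(\alpha/q)^{1/6}\}.$$
So neither bound in (1.1) is sharp for large $\alpha$. One particle has energy of order $\alpha^{1/3}\Lambda$, while a large fermion system has energy of order $\alpha^{1/6}\Lambda$ per particle. For bosons, $E$ grows like $N^{5/6}$.

**(b)** Let $-a_1=-2.3381\ldots$ be the first zero of the Airy function. As $N^2/(q\alpha)\to0$,
$$E=(1+o(1))\,a_1\Big(\frac{N^2\alpha}{18\pi^2}\Big)^{1/3}\Lambda .$$
On the relevant scale the subordinated path moves the electric field at the particle like a Cauchy process. This leads to the operator $|p|+|\xi|^2/2$ on $L^2(\mathbb R^3)$.

**(c)** As $q\alpha^2\to0$, $E=(1+o(1))N\sqrt\alpha\,\Lambda/(2\pi)$. At weak coupling there is therefore no binding to leading order.

**(d)** With $|\sigma\cdot(p-gA)|$ in place of $D$, the one-particle energy is again of order $\alpha^{1/3}\Lambda$ for large $\alpha$.

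Several auxiliary ideas are taken from [6]: bounding the local electric energy by $H_{\rm rad}$, counting the neighbours of a fermion, and using Gaussian trial states. The commutator of $A$ and $\Pi$ is used there, following Lieb and Yamazaki [7]. The relativistic lower bound of [6] rests on an operator-valued gauge transformation along a line, a precursor of our translation along a Brownian path. Everything we need from these ideas is proved below.

Section 2 defines the model. Section 3 derives an uncertainty principle from the Feynman-Kac type formula. Sections 4, 5 and 6 prove (a), (b) and (c), and Section 7 contains (d) and further remarks. The Appendix proves the properties of $K_t$.

## 2 Semi-relativistic Pauli-Fierz model

### 2.1 The field in Fock space

By dilation we set $\Lambda=1$ in all proofs. Photons with $|k|>1$ do not interact and are omitted.

Let $\mathscr M$ be the real Hilbert space of divergence-free $f\in L^2(\mathbb R^3;\mathbb R^3)$ with $\operatorname{supp}\hat f\subset\{|k|\le1\}$. Let $\omega$ be the Fourier multiplier $|k|$, so $0\le\omega\le1$ on $\mathscr M$. Define $\lambda_x^\mu\in\mathscr M$, $\mu=1,2,3$, by
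$$\hat\lambda_x^\mu(k)=(2\pi)^{-3/2}1_{|k|\le1}\,e^{-ik\cdot x}\big(e_\mu-k_\mu k/|k|^2\big).$$
With $\kappa=1/(9\pi^2)$ we have
$$(\lambda_x^\mu,f)=f_\mu(x),\qquad(\lambda_x^\mu,\lambda_x^\nu)=\kappa\delta_{\mu\nu},\qquad\sum_\mu\partial_{x_\mu}\lambda_x^\mu=0.\tag{2.1}$$
Moreover $\|\partial_x^\beta\lambda_x^\mu\|\le\sqrt\kappa$ for every multi-index $\beta$, and $\|\lambda_x^\mu-\lambda_y^\mu\|\le\sqrt\kappa\,|x-y|$.

Let $\mathscr F$ be the boson Fock space over the complexification of $\mathscr M$, with vacuum $\Omega$, and let $H_{\rm rad}=d\Gamma(\omega)$. For $f\in\mathscr M$ set
$$A(f)=\tfrac1{\sqrt2}\big(a^*(\omega^{-1/2}f)+a(\omega^{-1/2}f)\big),\qquad\Pi(f)=\tfrac i{\sqrt2}\big(a^*(\omega^{1/2}f)-a(\omega^{1/2}f)\big),$$
where the first definition requires $\omega^{-1/2}f\in\mathscr M$. Put $A_\mu(x)=A(\lambda_x^\mu)$ and $\Pi_\mu(x)=\Pi(\lambda_x^\mu)$. This is the normalization of [6], in infinite volume, and
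$$(\Omega,|A(x)|^2\Omega)=1/(4\pi^2).\tag{2.2}$$
The $A(f)$ commute with each other, and so do the $\Pi(f)$. The Weyl relations give
$$e^{-igA(f)}\,\Pi(h)\,e^{igA(f)}=\Pi(h)+g(f,h).\tag{2.3}$$

Operator inequalities are meant as inequalities of quadratic forms. For $0\le V\in L^1(\mathbb R^3)$, let $[V]$ be the supremum of $\int_QV$ over all translates $Q$ of $[0,1)^3$.

**Lemma 2.1.**

1. $\Pi(f)^2+A(\omega f)^2\le\|f\|^2(2H_{\rm rad}+1)$ and $|\Pi(x)|^2\le\kappa(2H_{\rm rad}+3)$.
2. For a bounded real function $\chi=\chi(\omega)$,
$$\int V(y)\sum_\mu a^*(\chi\omega^{1/2}\lambda_y^\mu)\,a(\chi\omega^{1/2}\lambda_y^\mu)\,dy\le C\|\chi\|_\infty^2[V]\,H_{\rm rad}.$$
3. $\int V(y)|\Pi(y)|^2dy\le C[V]H_{\rm rad}+3\kappa\int V$.

*Proof.* We have
$$\Pi(f)^2+A(\omega f)^2=2a^*(\omega^{1/2}f)a(\omega^{1/2}f)+(f,\omega f).\tag{2.4}$$
If $G=\sum_i|f_i\rangle\langle f_i|\le b$, then
$$\sum_ia^*(\omega^{1/2}f_i)a(\omega^{1/2}f_i)=d\Gamma(\omega^{1/2}G\omega^{1/2})\le bH_{\rm rad},$$
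and the same holds for integrals. With (2.1) this proves (1).

The operator $\int V(y)\sum_\mu|\lambda_y^\mu\rangle\langle\lambda_y^\mu|\,dy$ has quadratic form $\int V|f|^2$. Choose a Schwartz function $\eta$ with $\eta*f=f$ for all $f\in\mathscr M$. Then $|f|^2\le\|\eta\|_1\,|\eta|*|f|^2$, so $\int V|f|^2\le C[V]\|f\|^2$. This proves (2), and (3) follows from (2) and (2.4). ∎

### 2.2 The model in function space

We identify $\mathscr F$ with $L^2(\mathscr Q,\gamma)$, where $\Omega=1$ and the $A(f)$ are centered Gaussian variables with covariance $\frac12(f,\omega^{-1}h)$. If $\Phi=F(A(f_1),\dots,A(f_n))$, with $F\in C^1$ and $F,\nabla F$ bounded, then
$$\|H_{\rm rad}^{1/2}\Phi\|^2=\frac12\int\Big\|\sum_i(\partial_iF)f_i\Big\|^2d\gamma.\tag{2.5}$$

All derivatives of $A(x)$ have bounded variance. By Sobolev embedding, $x\mapsto A(x)$ has a smooth divergence-free version. For each realization, $(p-gA)^2$ is essentially self-adjoint on $C_0^\infty(\mathbb R^3)$. Let $D$ be the direct integral over $\mathscr Q$ of the square roots of these operators. It acts in $L^2(\mathbb R^3;\mathscr F)$, and $D_j$ denotes its copy in the variable $x_j$.

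**Definition 2.2 (Self-energy).** On $\mathscr H_{N,q}=\bigwedge^NL^2(\mathbb R^3;\mathbb C^q)\otimes\mathscr F$ let
$$\mathcal E(\Psi)=\sum_{j=1}^N\|D_j^{1/2}\Psi\|^2+\|H_{\rm rad}^{1/2}\Psi\|^2,\qquad E=\inf_{\|\Psi\|=1}\mathcal E(\Psi).$$

For $q\ge N$, antisymmetrizing $\Psi\otimes e_1\otimes\cdots\otimes e_N$ shows that $E$ is the infimum over all spatial wave functions, without symmetry. We therefore assume $1\le q\le N$. Our trial states for $q=N$ are symmetric in the positions, so all results with $q=N$ also hold for bosons.

## 3 Feynman-Kac type formula

### 3.1 The semigroup and the current of a path

Let $(B_t)$ be Brownian motion in $\mathbb R^3$, with expectation $\mathbb E^x$ when $B_0=x$. Define
$$K_t=\sum_\mu\int_0^t\lambda^\mu_{B_s}\,dB_s^\mu\in\mathscr M,\qquad W_t=e^{-igA(K_t)}.$$
The Itô integral also converges in the norm $\|\omega^{-1/2}\cdot\|$.

**Proposition 3.1** ([4, Proposition 3.4]). For $F,G\in L^2(\mathbb R^3;\mathscr F)$,
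$$(F,e^{-tD^2/2}G)=\int dx\,\mathbb E^x\big[(F(B_0),W_tG(B_t))\big].\tag{3.1}$$

This is also the Feynman-Kac-Itô formula [9, Section 15] for each realization of $A$, integrated over $\mathscr Q$. So $D$ agrees with the operator defined in [4]. For each realization, the kernel of $e^{-tD^2/2}$ is bounded in modulus by the heat kernel $p_t(x-y)=(2\pi t)^{-3/2}e^{-|x-y|^2/2t}$.

As in [4], let $(T_\tau)$ be the subordinator with $\mathbb E[e^{-uT_\tau}]=e^{-\tau\sqrt{2u}}$. The density of $T_\tau$ is $\tau(2\pi)^{-1/2}s^{-3/2}e^{-\tau^2/2s}$, and
$$e^{-\tau D}=\mathbb E\big[e^{-T_\tau D^2/2}\big],\qquad D=\frac1{\sqrt{2\pi}}\int_0^\infty(1-e^{-tD^2/2})\frac{dt}{t^{3/2}}.\tag{3.2}$$
We also use the elementary bound
$$0\le1-e^{-\ell^2D^2/2}\le\ell D,\qquad\ell>0.\tag{3.3}$$

**Lemma 3.2.**

1. The reversal $B_s\mapsto B_{t-s}$ preserves the measure $\int dx\,\mathbb E^x$ and maps $K_t$ to $-K_t$.
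2. $\mathbb P(\|K_t\|^2\ge\kappa t)\ge2/5$ for all $t>0$.
3. $\mathbb E|K_t(B_t)-\kappa(B_t-B_0)|\le Ct^{3/2}$, where $K_t(y)$ is the value of the vector field $K_t$ at $y$.
4. Let $0<k_0<1$ and $\chi_0=\omega^{-1/2}1_{\omega>k_0}$. Then $\|\chi_0K_t\|^2/t\to(1-k_0^2)/(2\pi^2)$ in probability as $t\to\infty$.

The laws in (2)–(4) do not depend on the starting point.

*Proof.* See the Appendix. ∎

### 3.2 An uncertainty principle

Define a probability density $w_\ell$ and an averaged electric energy $S_\ell$ by
$$w_\ell=\ell^{-2}\int_0^{\ell^2}p_s\,ds,\qquad S_\ell(x)=\int w_\ell(y-x)|\Pi(y)|^2dy.$$

**Theorem 3.3 (Uncertainty principle).** For every $\ell>0$ and every Borel set $U\subset\mathbb R^3$, on the form domain of $H_{\rm rad}$,
$$1-e^{-\ell^2D^2/2}\ \ge\ \frac15-2\cdot1_U(x)-\frac2{\kappa^2\alpha\ell^2}1_{U^c}(x)S_\ell(x).$$

*Proof.* Put $t=\ell^2$, $x=B_0$, $y=B_t$. By (2.3),
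$$g\|K_t\|^2(F(x),W_tF(y))=(F(x),W_t\Pi(K_t)F(y))-(\Pi(K_t)F(x),W_tF(y)).$$
Set $r(z)=\|F(z)\|$ for $z\in U$, and $r(z)=\|\Pi(K_t)F(z)\|/(g\kappa t)$ for $z\notin U$. On the event $\mathcal G=\{\|K_t\|^2\ge\kappa t\}$,
$$|(F(x),W_tF(y))|\le r(x)\|F(y)\|+\|F(x)\|r(y)\le\tfrac14\big(\|F(x)\|^2+\|F(y)\|^2\big)+r(x)^2+r(y)^2 .$$
The first inequality follows from the identity above if $x,y\notin U$, and from the Schwarz inequality otherwise. Off $\mathcal G$ we use the bound $\frac12(\|F(x)\|^2+\|F(y)\|^2)$.

Insert these bounds in (3.1). By Lemma 3.2 (1), the terms at $y$ have the same integrals as those at $x$. Hence
$$(F,e^{-tD^2/2}F)\le\big(1-\tfrac12\mathbb P(\mathcal G)\big)\|F\|^2+2\int dx\,\mathbb E^x[r(x)^2].$$
The map $f\mapsto\Pi(f)F(x)$ is bounded by Lemma 2.1. The Itô isometry therefore gives
$$\mathbb E^x\|\Pi(K_t)F(x)\|^2=t\,(F(x),S_\ell(x)F(x)).$$
Lemma 3.2 (2) completes the proof. ∎

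## 4 Order of the self-energy

**Theorem 4.1 (Order of the self-energy).** For all $1\le q\le N$ and $\alpha,\Lambda>0$,
$$E\asymp N\Lambda\min\{\alpha^{1/2},\ (\alpha/N)^{1/3}+(\alpha/q)^{1/6}\}.$$

The proof requires one lemma for each direction.

### 4.1 Crowded particles

Tile $\mathbb R^3$ by the cubes $z+[0,1)^3$, $z\in\mathbb Z^3$, and let $M\ge2$. In a configuration $X=(x_1,\dots,x_N)$, call $j$ *crowded* if the cube containing $x_j$ contains more than $M$ of the points. Let $\mathcal N_M(X)$ be the number of crowded indices, and put
$$V_X(y)=\sum_{j\text{ not crowded}}w_\ell(y-x_j).$$
A translate of $[0,1)^3$ contains at most $8M$ uncrowded points, and $w_\ell$ is a probability density. Hence
$$\int V_X\le N,\qquad[V_X]\le8M.\tag{4.1}$$

**Lemma 4.2.** On $\mathscr H_{N,q}$, for every $\ell>0$,
$$\mathcal N_M\le4\ell\sum_jD_j+\frac{qN}{M\ell^3}.$$

*Proof.* Fix a realization of $A$ and put $P=e^{-\ell^2D^2/2}$. For a set $U$ of finite measure, (3.3) gives
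$$1_U\le2P1_UP+2(1-P)^2\le2P1_UP+2\ell D.$$
By the heat kernel bound, the trace of $P1_UP$ on $L^2(\mathbb R^3;\mathbb C^q)$ is at most $q|U|(4\pi)^{-3/2}\ell^{-3}$. On antisymmetric functions, the sum of the copies of a nonnegative one-particle operator is at most its trace. Thus, on functions antisymmetric in the variables indexed by $I\subset\{1,\dots,N\}$,
$$\sum_{j\in I}1_U(x_j)\le2q|U|(4\pi)^{-3/2}\ell^{-3}+2\ell\sum_{j\in I}D_j.\tag{4.2}$$

We now split the particles into two groups, a device familiar from the stability of matter (see [8]). Freeze the variables outside $I$, and let $U$ be the union of the cubes containing at least $M/4$ frozen points. Then $|U|\le4N/M$.

Average (4.2) over all subsets $I$ with equal weights. A crowded $j$ shares its cube with more than $M/2$ other points. With probability at least $1/4$, $j$ lies in $I$ and at least half of these other points are frozen. The average of the left side is therefore at least $\mathcal N_M/4$. Since each $j$ lies in $I$ with probability $1/2$, and $32(4\pi)^{-3/2}<1$, the lemma follows. ∎

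### 4.2 Trial states

**Lemma 4.3.** Let $Z\subset\mathbb R^3$ be finite and $b>0$. There is a normalized $\Phi$, of the type in (2.5), such that
$$\|H_{\rm rad}^{1/2}\Phi\|^2\le Cb\,\#Z,\qquad\||A(z)|\Phi\|\le Cb^{-1/2},\qquad\||A(x)-A(z)|\Phi\|\le CLb^{-1/2}$$
for $z\in Z$, $L\le1$ and $x\in z+[0,L]^3$.

*Proof.* Choose $n$ so that $\beta!\ge2b$ whenever $|\beta|>n$. Let $f_i$ run through the vectors $(b/\beta!)^{1/2}\partial^\beta\lambda_z^\mu$ with $z\in Z$, $|\beta|\le n$ and $\mu=1,2,3$. Put $Y=(A(f_i))_i$, and let $\Phi$ be the normalization of $e^{-|Y|^2/2}$.

Let $\Sigma$ be the covariance of $Y$ under $\gamma$. Under $\Phi^2\gamma$, the vector $Y$ is centered Gaussian with covariance $\Sigma(1+2\Sigma)^{-1}$. This matrix is bounded both by $1/2$ and by $\Sigma$. By (2.5),
$$\|H_{\rm rad}^{1/2}\Phi\|^2=\frac12\int\Big\|\sum_iY_if_i\Big\|^2\Phi^2d\gamma\le\frac14\sum_i\|f_i\|^2\le Cb\,\#Z.$$
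Every $A(f)$ is a linear function of $Y$ plus a variable independent of $Y$, so $\|A(f)\Phi\|\le\|A(f)\Omega\|$. It follows that
$$\|A(\partial^\beta\lambda_z^\mu)\Phi\|\le(\beta!/2b)^{1/2}\quad\text{for all }\beta.$$
For $|\beta|\le n$ this is the bound $1/2$ on the covariance. For $|\beta|>n$ the left side is at most $1$ by (2.2).

Finally, the Taylor series of $\lambda_x^\mu$ at $z$ converges in the norm $\|\omega^{-1/2}\cdot\|$. Hence
$$\|(A_\mu(x)-A_\mu(z))\Phi\|\le(2b)^{-1/2}\sum_{\beta\ne0}L^{|\beta|}(\beta!)^{-1/2}\le CLb^{-1/2}.\qquad∎$$

For $L>0$, let $\psi$ be a normalized Slater determinant built from the lowest $\lceil N/q\rceil$ Dirichlet eigenfunctions of $[0,L]^3$ and the $q$ spin states. Then $\|p_j\psi\|\le C(N/q)^{1/3}/L$. Let $\rho$ be the probability density of one position. For $v\in\mathbb R^3$ put $\psi_v=e^{igv\cdot\sum_jx_j}\psi$. For each realization of $A$,
$$(\psi_v,D_j\psi_v)\le\|D_j\psi_v\|\le\frac{C(N/q)^{1/3}}L+g\Big(\int\rho(x)|A(x)-v|^2dx\Big)^{1/2}.\tag{4.3}$$

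### 4.3 Proof of Theorem 4.1

*Upper bound.* Take $\psi\otimes\Omega$ and let $L\to\infty$. By (4.3) and (2.2),
$$E\le Ng/(2\pi).\tag{4.4}$$

Next let $\ell>0$, and take $L=\ell(N/q)^{1/3}$, $b=\alpha\ell^2$ and $Z=\mathbb Z^3\cap[0,L]^3$. Lemma 4.3 gives $g\||A(x)|\Phi\|\le C/\ell$ on $[0,L]^3$. The state $\psi\otimes\Phi$ yields
$$E\le C\Big(\frac N\ell+\alpha\ell^2+\frac{\alpha N\ell^5}q\Big).$$
For $\ell=\min\{(N/\alpha)^{1/3},(q/\alpha)^{1/6}\}$ the right side is at most $CN/\ell$. With (4.4) this proves the upper bound.

*Lower bound.* Let $\Psi$ be normalized with $\mathcal E=\mathcal E(\Psi)<\infty$, and write $\langle\cdot\rangle$ for expectations in $\Psi$. Apply Theorem 3.3 in the variable $x_j$, with the other positions fixed. Take for $U$ the set of values of $x_j$ for which $j$ is crowded. Sum over $j$, and use (3.3), Lemma 2.1 (3) and (4.1):
$$\frac N5\le\ell\mathcal E+2\langle\mathcal N_M\rangle+\frac{C_0}{\alpha\ell^2}(M\mathcal E+N).\tag{4.5}$$
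Fix $C_1\ge1$ with $C_0/C_1^2\le1/20$. For $\ell\ge C_1\alpha^{-1/2}$ the term $C_0N/(\alpha\ell^2)$ is at most $N/20$. We make two choices of $M$ and $\ell$.

First take $M=2N$ and $\ell=C_1\alpha^{-1/2}+(N/\alpha)^{1/3}$. Then $\mathcal N_M=0$ and $M/(\alpha\ell^2)\le2\ell$. So $N\le C\ell\mathcal E$, which gives
$$\mathcal E\ge cN\min\{\alpha^{1/2},(\alpha/N)^{1/3}\}.$$

Next take $\ell=C_1\alpha^{-1/2}+(q/\alpha)^{1/6}$ and $M=2+40q\ell^{-3}$. By Lemma 4.2, $2\langle\mathcal N_M\rangle\le8\ell\mathcal E+N/20$. We have $\alpha\ell^6\ge q$. We also have $\alpha\ell^3\ge1$, since $\ell$ exceeds both $\alpha^{-1/2}$ and $\alpha^{-1/6}$. Hence $M/(\alpha\ell^2)\le42\ell$, and again $N\le C\ell\mathcal E$. This gives
$$\mathcal E\ge cN\min\{\alpha^{1/2},(\alpha/q)^{1/6}\}.$$
The larger of the two bounds proves the theorem. ∎

## 5 Strong coupling limit

**Theorem 5.1 (Strong coupling asymptotics).** Let $c_*=a_1(18\pi^2)^{-1/3}=0.4159\ldots$ and $\theta=N^2/(q\alpha)$. If $\theta\le1$, then
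$$\Big|\frac E{c_*(N^2\alpha)^{1/3}\Lambda}-1\Big|\le C\theta^{1/9}.$$

### 5.1 The effective operator

The operator $-\frac12\Delta+|y|$ on $L^2(\mathbb R^3)$ has lowest eigenvalue $e_0=2^{-1/3}a_1$. Its normalized ground state is $\varphi(y)=\text{const}\cdot{\rm Ai}(2^{1/3}|y|-a_1)/|y|$. The Fourier transform $u$ of $\varphi$ is the ground state of $|p|+\frac12|\xi|^2$:
$$|p|u=(e_0-\tfrac12|\xi|^2)u.\tag{5.1}$$

Since $\varphi$ decays rapidly, $u$ is smooth, and $u$ and its derivatives are bounded. The semigroup of $|p|+\frac12|\xi|^2$ preserves positivity, so we may take $u\ge0$. At a zero $\xi_0$ of $u$ we would have $|p|u(\xi_0)=-\pi^{-2}\int u(\xi)|\xi-\xi_0|^{-4}d\xi<0$, contradicting (5.1). Thus $u>0$ everywhere.

Set
$$R=(Ng\sqrt\kappa)^{1/3},\qquad\varepsilon=\frac N{R^2}=\frac R{g\sqrt\kappa}=\Big(\frac N{\kappa\alpha}\Big)^{1/3}.$$
Then $e_0R^2=c_*(N^2\alpha)^{1/3}$.

### 5.2 Lower and upper bounds

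**Lemma 5.2.** $E\ge R^2(e_0-C\varepsilon^{1/3})$.

*Proof.* Since $H=N^{-1}\sum_j(ND_j+H_{\rm rad})$, it suffices to bound $(F,(ND+H_{\rm rad})F)$ for normalized $F\in L^2(\mathbb R^3;\mathscr F)$. We may assume $\varepsilon\le1$ and $(F,H_{\rm rad}F)\le e_0R^2$, as otherwise there is nothing to prove. Note that $R^{-2}\le\varepsilon$.

Put $\xi(x)=\Pi(x)/(\sqrt\kappa R)$ and $u_\delta=u+\delta$, where $0<\delta\le1$. By Lemma 2.1,
$$R^{-2}H_{\rm rad}\ge\tfrac12|\xi(x)|^2-\tfrac32\varepsilon.\tag{5.2}$$

*Step 1: a weighted Schwarz inequality.* This is the classical test function argument of Barta and Schur, applied along a path. Let $t=\varepsilon^2s$, $x=B_0$, $y=B_t$ and $z=(y-x)/\varepsilon$. By (2.3),
$$W_t\xi(y)W_t^*=\xi(x)+z+\zeta,\qquad\zeta=\xi(y)-\xi(x)+\frac{K_t(y)-\kappa(y-x)}{\kappa\varepsilon}.$$
The operator
$$r=\frac{W_tu_\delta(\xi(y))W_t^*}{u_\delta(\xi(x))}=\frac{u_\delta(\xi(x)+z+\zeta)}{u_\delta(\xi(x))}$$
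is a positive function of the commuting operators $\Pi(f)$. It is bounded and has a bounded inverse. Therefore
$$|(F(x),W_tF(y))|\le\tfrac12(F(x),rF(x))+\tfrac12(F(y),W_t^*r^{-1}W_tF(y)).$$
Now $W_t^*r^{-1}W_t=W_t^*u_\delta(\xi(x))W_t/u_\delta(\xi(y))$ is the operator $r$ of the reversed path. By (3.1) and Lemma 3.2 (1),
$$(F,e^{-tD^2/2}F)\le\int dx\,\mathbb E^x[(F(x),rF(x))].$$

*Step 2: removal of $\zeta$.* Lemma 2.1 (1) gives
$$\||\xi(y)-\xi(x)|F(x)\|\le CR^{-1}|y-x|\,\|(H_{\rm rad}+1)^{1/2}F(x)\|.$$
Since $(F,(H_{\rm rad}+1)F)\le CR^2$, this and Lemma 3.2 (3) give
$$\int dx\,\mathbb E^x[(F(x),|\zeta|F(x))]\le C(\varepsilon s^{1/2}+\varepsilon^2s^{3/2}).$$
The function $u$ is bounded and Lipschitz, $u_\delta\ge\delta$, and $z$ has density $p_s$. Hence
$$(F,e^{-s\varepsilon^2D^2/2}F)\le\Big(F,\frac{p_s*u_\delta}{u_\delta}(\xi)F\Big)+\frac C\delta\min\{1,\varepsilon s^{1/2}+\varepsilon^2s^{3/2}\}.\tag{5.3}$$

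*Step 3: subordination.* Put $s=T_\varepsilon$ in (5.3) and take the expectation. The density of $T_\varepsilon$ is at most $\varepsilon s^{-3/2}$, so $\mathbb E\min\{1,\varepsilon^2T_\varepsilon^{3/2}\}\le C\varepsilon^{5/3}$. Since $T_\varepsilon=\varepsilon^2T_1$ in law, also
$$\mathbb E\min\{1,\varepsilon T_\varepsilon^{1/2}\}\le\mathbb E\big[(\varepsilon^2T_1^{1/2})^{5/6}\big]\le C\varepsilon^{5/3}.$$
By (3.2) we obtain
$$(F,e^{-\varepsilon^2D}F)\le\Big(F,\frac{e^{-\varepsilon|p|}u+\delta}{u+\delta}(\xi)F\Big)+\frac{C\varepsilon^{5/3}}\delta .$$

Because $\int|y|^2|\varphi(y)|dy<\infty$, we have $\varepsilon^{-1}(u-e^{-\varepsilon|p|}u)=|p|u+O(\varepsilon)$ uniformly. Using $\varepsilon D\ge\varepsilon^{-1}(1-e^{-\varepsilon^2D})$ and (5.1), we get
$$\big(F,(\varepsilon D+\tfrac12|\xi|^2)F\big)\ge\Big(F,\frac{e_0u(\xi)+\delta|\xi|^2/2}{u(\xi)+\delta}F\Big)-\frac{C\varepsilon^{2/3}}\delta.$$
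The quotient is at least $e_0$ where $|\xi|^2\ge2e_0$. On the remaining ball $u\ge c$, so there it is at least $e_0-C\delta$. Choose $\delta=\varepsilon^{1/3}$, and use (5.2) and $N=\varepsilon R^2$. ∎

**Lemma 5.3.** If $\theta\le1$, then $E\le R^2(e_0+C\theta^{2/15})$.

*Proof.* Take $\Phi$ from Lemma 4.3 with $Z=\{0\}$, and $\psi_v$ from (4.3) with $L\le1$. Put $d=\sqrt\kappa/R$ and
$$\Phi_v=d^{-3/2}\varphi\big((A(0)-v)/d\big)\Phi,\qquad v\in\mathbb R^3.$$
Then $\int\Phi_v^2\,dv=\Phi^2$, so $E\le\int\mathcal E(\psi_v\otimes\Phi_v)\,dv$. By (2.5), (2.1) and $\int\varphi\nabla\varphi=0$,
$$\int\|H_{\rm rad}^{1/2}\Phi_v\|^2dv=\|H_{\rm rad}^{1/2}\Phi\|^2+\tfrac12R^2\|\nabla\varphi\|^2.$$

In (4.3), bound the square root by $|A(0)-v|+\big(\int\rho\,|A(x)-A(0)|^2dx\big)^{1/2}$, and integrate against $\Phi_v^2\,d\gamma\,dv$. The first term gives $d\int|y|\varphi^2dy$, and the second gives at most $CLb^{-1/2}$. Since $Ngd=R^2$ and $N(N/q)^{1/3}\le CR^2\theta^{1/3}$,
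$$E\le e_0R^2+C\big(R^2\theta^{1/3}L^{-1}+R^3Lb^{-1/2}+b\big).$$
Choose $L=\theta^{1/5}$ and $b=R^2L^{2/3}$. ∎

*Proof of Theorem 5.1.* Since $q\le N$, we have $\varepsilon^{1/3}\le C\theta^{1/9}$. Combine Lemmas 5.2 and 5.3. ∎

**Corollary 5.4 (Binding).** Fix the number $q$ of spin states, and write $E(N)$ for the $N$-particle self-energy. For each $N\ge2$ and all sufficiently large $\alpha$,
$$E(N)<E(n)+E(N-n),\qquad1\le n<N.$$
Moreover, for $\alpha\ge1$ and $N\ge q$,
$$\frac{E(N)}{NE(1)}\asymp N^{-1/3}+(q\alpha)^{-1/6}.$$

*Proof.* By Theorem 5.1, $E(n)/E(1)\to n^{2/3}$ as $\alpha\to\infty$, and $n^{2/3}$ is strictly subadditive. The second statement follows from Theorem 4.1. ∎

## 6 Weak coupling limit

**Theorem 6.1 (Weak coupling asymptotics).** As $q\alpha^2\to0$, uniformly in $N\ge q$,
$$\frac E{N\sqrt\alpha\,\Lambda}\to\frac1{2\pi}.$$

*Proof.* The upper bound is (4.4). For the lower bound, take any sequence of parameters with $q\alpha^2\to0$, and normalized states $\Psi$ with $\mathcal E(\Psi)\le Ng$. We claim that for every $s>0$,
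$$\limsup\frac1N\sum_j\big\langle e^{-sD_j^2/(2\alpha)}\big\rangle\le e^{-s/(8\pi^2)}.\tag{6.1}$$
Given (6.1), formula (3.2) and Fatou's lemma yield
$$\liminf\frac{\mathcal E(\Psi)}{Ng}\ge\frac1{\sqrt{2\pi}}\int_0^\infty\big(1-e^{-s/(8\pi^2)}\big)\frac{ds}{s^{3/2}}=\frac1{2\pi},$$
which proves the theorem.

To prove (6.1), fix $k_0,\eta\in(0,1)$ and put
$$t=\ell^2=s/\alpha,\qquad h=g\chi_0K_t/\sqrt2,\qquad n=(1-k_0)s/(4\pi^2).$$
By Lemma 3.2 (4), the event $\mathcal G=\{\|h\|^2\ge n\}$ has probability tending to one.

Let $P_h$ be the projection onto the kernel of $a(h)$. The operator $W_t$ is the product of $e^{-i(a^*(h)+a(h))}$ and a unitary operator acting on the modes with $\omega\le k_0$. Hence $\|P_hW_tP_h\|=e^{-\|h\|^2/2}$. Also $\|h\|^2(1-P_h)\le a^*(h)a(h)$.

Given $F$ and $U$, set $r(z)=\|F(z)\|$ for $z\in U$, and $r(z)=n^{-1/2}\|a(h)F(z)\|$ otherwise. On $\mathcal G$, with $x=B_0$ and $y=B_t$,
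$$|(F(x),W_tF(y))|\le e^{-n/2}\|F(x)\|\|F(y)\|+r(x)\|F(y)\|+\|F(x)\|r(y).$$
Integrate using time reversal and the Itô isometry, as in Theorem 3.3. This gives
$$e^{-tD^2/2}\le e^{-n/2}+\mathbb P(\mathcal G^c)+\eta+\frac1\eta\Big(1_U+\frac s{2n}1_{U^c}\int w_\ell(y-x)\sum_\mu a^*(\chi_0\lambda_y^\mu)a(\chi_0\lambda_y^\mu)\,dy\Big).$$

Apply this to each particle, with $U$ as in Section 4.3. By (4.1) and Lemma 2.1 (2) with $\chi=\omega^{-1}1_{\omega>k_0}$,
$$\frac1N\sum_j\big\langle e^{-tD_j^2/2}\big\rangle\le e^{-n/2}+\mathbb P(\mathcal G^c)+\eta+\frac1\eta\Big(\frac{\langle\mathcal N_M\rangle}N+\frac{CMg}{k_0^2(1-k_0)}\Big).$$
Choose $M=2+qg^3\eta^{-8}$. Lemma 4.2, with length $\eta^2/g$, gives $\langle\mathcal N_M\rangle\le5\eta^2N$. Moreover $Mg=2g+q\alpha^2\eta^{-8}\to0$. The left side of (6.1) is therefore at most $e^{-n/2}+6\eta$. Let $\eta\to0$ and then $k_0\to0$. ∎

## 7 Concluding remarks

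### 7.1 Positive mass and the remaining coefficient

Since $D-m\le\sqrt{D^2+m^2}-m\le D$, the self-energy with mass $m$ lies between $E-Nm$ and $E$. Our results therefore persist whenever $m$ is small compared with $E/N$. This includes $\Lambda\to\infty$ with the other parameters fixed. It also includes $\alpha\to\infty$ with $m,q,\Lambda$ fixed, uniformly in $N$.

In the regime $E\asymp N\Lambda(\alpha/q)^{1/6}$ we have determined the order of $E$, but not its leading coefficient.

### 7.2 Spin 1/2

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and define $D_\sigma=|\sigma\cdot(p-gA)|$ as a direct integral in $L^2(\mathbb R^3;\mathbb C^2\otimes\mathscr F)$. Let $E_\sigma$ be the infimum of the form $D_\sigma+H_{\rm rad}$ over normalized states.

**Theorem 7.1 (Spin 1/2).** For all sufficiently large $\alpha$, $E_\sigma\asymp\alpha^{1/3}\Lambda$.

*Proof.* We have $D_\sigma^2=D^2-g\,\sigma\cdot\operatorname{curl}A$. The last term vanishes on averaging over two orthonormal constant spinors. So (4.3) holds for this average, and the upper bound of Section 4.3 carries over.

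For the lower bound let $F$ be normalized with energy $\mathcal E$, and put $G_s=e^{-sD^2/2}F$. Each component of $\operatorname{curl}A(x)$ is of the form $A(\omega f)$ with $\|f\|\le C$, and it commutes with $W_s$. By (3.1) and Lemma 2.1 (1),
$$\||\operatorname{curl}A|G_s\|^2\le\int dx\,\mathbb E^x\||\operatorname{curl}A(x)|F(B_s)\|^2\le C(\mathcal E+1).$$
For smooth $A$, the operator $(\sigma\cdot(p-gA))^2$ is essentially self-adjoint on $C_0^\infty$ [2]. Hence $G_s$ lies in the domain of $D_\sigma^2$ for $s>0$, and Duhamel's formula gives
$$\big|\big(F,(e^{-\ell^2D_\sigma^2/2}-e^{-\ell^2D^2/2})F\big)\big|\le Cg\ell^2(\mathcal E+1)^{1/2}.$$
Combine this with Theorem 3.3 for $U=\emptyset$, Lemma 2.1 (1), and (3.3) for $D_\sigma$:
$$\frac15\le\ell\mathcal E+\frac{C(\mathcal E+1)}{\alpha\ell^2}+Cg\ell^2(\mathcal E+1)^{1/2}.$$
With $\ell=\alpha^{-1/3}$ and $X=\alpha^{-1/3}(\mathcal E+1)$, this gives $1\le C(X+X^{1/2})$. Hence $\mathcal E\ge c\alpha^{1/3}-1$. ∎

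## Appendix. Proof of Lemma 3.2

Translating the path translates $K_t$. So the quantities in (2)–(4) depend only on the increments of $B$, and their laws are unchanged by reversal.

(1) The invariance of the measure follows from the symmetry of the heat kernel. The left-endpoint Riemann sums for the reversed path are minus the right-endpoint sums for the original path. The difference between the right- and left-endpoint sums converges in probability to $\int_0^t\sum_\mu(\partial_\mu\lambda^\mu)_{B_s}\,ds$, which vanishes by (2.1).

(2) For a bounded real function $\chi=\chi(\omega)$, Itô's formula gives
$$\|\chi K_t\|^2=t\sum_\mu\|\chi\lambda_0^\mu\|^2+2\sum_\mu\int_0^t(\chi K_s,\chi\lambda^\mu_{B_s})\,dB_s^\mu.\tag{A.1}$$
For $\chi=1$ the mean is $3\kappa t$. By Bessel's inequality $\sum_\mu(K_s,\lambda^\mu_{B_s})^2\le\kappa\|K_s\|^2$, so the variance is at most $6\kappa^2t^2$. Cantelli's inequality gives $\mathbb P(\|K_t\|^2<\kappa t)\le6/(6+4)$.

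(3) By (1) we may replace $K_t(B_t)$ by $K_t(B_0)$. The $\mu$-th component of $K_t(B_0)-\kappa(B_t-B_0)$ is
$$\sum_\nu\int_0^t\big((\lambda^\mu_{B_0},\lambda^\nu_{B_s})-\kappa\delta_{\mu\nu}\big)\,dB_s^\nu.$$
The function $y\mapsto(\lambda_0^\mu,\lambda_y^\nu)$ is even and has bounded second derivatives. The integrand is therefore at most $C|B_s-B_0|^2$ in modulus, and the second moment of the integral is at most $Ct^3$.

(4) Take $\chi=\chi_0$ in (A.1). The mean is $t(1-k_0^2)/(2\pi^2)$. By (1) and the Itô isometry,
$$\sum_\mu\mathbb E\big[(\chi_0K_s,\chi_0\lambda^\mu_{B_s})^2\big]=\sum_\mu\mathbb E\big[(\chi_0K_s,\chi_0\lambda^\mu_{B_0})^2\big]=\int_0^s\mathbb E^0[J(B_r)]\,dr,$$
where $J(y)=\sum_{\mu,\nu}(\chi_0\lambda_y^\nu,\chi_0\lambda_0^\mu)^2$. The function $J$ is bounded, and it vanishes at infinity by the Riemann-Lebesgue lemma. So the last integral is $o(s)$, and the variance of $\|\chi_0K_t\|^2$ is $o(t^2)$. ∎

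## References

[1] V. Bach and A. Hach, On the ultraviolet limit of the Pauli-Fierz Hamiltonian in the Lieb-Loss model, arXiv:2004.06494.

[2] P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, *J. Funct. Anal.* **12** (1973), 401–414.

[3] S. Futakuchi, The sharp leading asymptotics of the self-energy of the spinless Pauli-Fierz model, arXiv:2610.34122.

[4] F. Hiroshima, Functional integral approach to semi-relativistic Pauli-Fierz models, *Adv. Math.* **259** (2014), 784–840; arXiv:1304.4735.

[5] M. Könenberg and O. Matte, On enhanced binding and related effects in the non- and semi-relativistic Pauli-Fierz models, arXiv:1207.5638.

[6] E. H. Lieb and M. Loss, Self-energy of electrons in non-perturbative QED, arXiv:math-ph/9908020.

[7] E. H. Lieb and K. Yamazaki, Ground-state energy and effective mass of the polaron, *Phys. Rev.* **111** (1958), 728–733.

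[8] E. H. Lieb and H.-T. Yau, The stability and instability of relativistic matter, *Commun. Math. Phys.* **118** (1988), 177–213.

[9] B. Simon, *Functional Integration and Quantum Physics*, 2nd ed., AMS Chelsea, 2005.
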